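\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}
\newtheorem{myclaim}{Claim}
\newtheorem{remark}{Remark}

\newenvironment{proofclaim}{\noindent{\em Proof.}}{\hfill$\diamond$\par\medskip}
\newcommand{\Oh}{{\cal O}}
\newcommand{\Ot}{\tilde{\cal O}}
\newcommand{\conv}{\mathrm{conv}}

\begin{document}

\title{Convex hulls, isometric subgraphs and Monge property\\ in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A subgraph is isometric if it contains a shortest path between any two of its vertices, and it is convex if it contains all such paths.
The convex hull of a vertex-subset is the vertex-set of the smallest convex subgraph containing it.
On sparse graphs, testing either property and computing a convex hull all require essentially quadratic time under the Strong Exponential-Time Hypothesis.
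We prove new upper bounds for these problems on planar graphs and on graphs excluding a minor.
\begin{itemize}
\item First, we decide in $n^{1+o(1)}$ time whether a given subgraph of an $n$-vertex planar graph with positive edge lengths is isometric, and whether it is convex. This is optimal up to the $n^{o(1)}$ factor. The previous bound was $\Ot(n^{5/3})$ [Cabello, WADS 2025], and near-linear time was only known for subgraphs delimited by a few cycles.
\item Then, we compute the convex hull of any vertex-subset of such a graph in $n^{3/2+o(1)}$ time. To our knowledge, no truly subquadratic algorithm was known, even for unit lengths.
\item Finally, for every fixed $h$, we compute convex hulls, and so we test convexity, in $\Ot(n^{2-1/(3h-1)})$ time on unweighted $K_h$-minor-free graphs.
\end{itemize}
The planar algorithms rest on one observation: the gain obtained by leaving a subgraph through one of its faces is described by a matrix that violates the Monge inequality in only linearly many places.
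\end{abstract}

\section{Introduction}\label{sec:introduction}

We refer to~\cite{MoT01} for standard notions on planar graphs and their embeddings.
Let $G$ be a connected undirected graph with positive edge lengths.
A subgraph $H$ is {\em isometric} if any two of its vertices are at the same distance in $H$ as in $G$.
It is {\em convex} if it contains every shortest path of $G$ between two of its vertices.
Likewise, a vertex-subset is convex if no shortest path between two of its vertices visits a vertex outside of it, and the {\em convex hull} $\conv(S)$ is the smallest convex superset of $S$.
These are among the basic notions of Metric Graph Theory~\cite{BaC08,Pel13}.
Convex hulls are also used in network analysis~\cite{MaS18} and in learning on graphs~\cite{ThG21}.

On $n$-vertex $m$-edge graphs, we can test both properties and compute a convex hull in $\Ot(nm)$ time, by running one shortest-path computation from every vertex of the subgraph or of the hull~\cite{Cab25,DGKPS09}.
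Cabello~\cite{Cab25} proved that, under the Strong Exponential-Time Hypothesis, neither test can be done in truly subquadratic time\footnote{That is, in $\Oh(n^{2-\varepsilon})$ time for some constant $\varepsilon > 0$.}, even on unweighted graphs with $\Oh(n)$ edges.
The lower bound extends to the convex hull, since a set is convex if and only if it equals its hull.
This leads us to restricted graph classes, and first of all to planar graphs.

For the two tests, the best known bounds are also from~\cite{Cab25}.
There, the tests are reduced to the computation of a sum of distances, which gives $\Ot(n^{5/3})$ time on planar graphs, near-linear time on graphs of bounded treewidth, and a subquadratic test of isometry (but not of convexity) on unweighted minor-free graphs.
The same paper gives a near-linear test for the subgraphs of a plane graph that are delimited by a constant number of cycles.
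An arbitrary subgraph, however, may have a linear number of faces.
The exponent $5/3$ comes from the techniques for the planar diameter problem~\cite{GKMSW21}.
Zheng and Prigan~\cite{ZhP26} recently lowered the exponent of the latter problem to $3/2$, so even a transfer of their result would leave a polynomial gap.

\begin{question}\label{q:test}
Can we decide in almost linear time whether an arbitrary subgraph of a planar graph is isometric, or convex?
\end{question}

Less is known about the convex hull.
Specialized algorithms exist for outerplanar graphs~\cite{SHW22} and for regular hyperbolic tilings~\cite{KPW25}, as well as for the continuous analogue of the problem in planar complexes of nonpositive curvature~\cite{Maf13}.
For general planar graphs we know of no bound better than quadratic.
A fast test is not sufficient here: the hull is obtained by repeatedly adding shortest paths, each of which may make new ones necessary.

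\begin{question}\label{q:hull}
Can we compute convex hulls in planar graphs in truly subquadratic time?
\end{question}

\subsection*{Our Contributions}

We answer both questions in the affirmative.
Our first result is an $n^{1+o(1)}$-time algorithm for the two tests (Theorem~\ref{thm:test}).
Consider a component $C$ of $G - V(H)$, and the edges between $C$ and $H$ in their cyclic order.
We must compare two matrices indexed by these edges: the distances through $H$ and the distances through $C$.
Both have the Monge property, but the difference of two Monge matrices has no structure in general.
Cabello~\cite{Cab25} compares inner and outer distances by running a multiple-source shortest-path algorithm on both sides of a cycle, and this takes time proportional to the whole graph for every cycle.
We treat the two sides differently.
The matrix of $C$ satisfies all adjacent Monge inequalities with equality, except for a number of them that is linear in the size of $C$.
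Therefore, we can find the maximum of the difference by reading only a near-linear number of its entries, again in the size of $C$.
The graph $H$ is only accessed through distance queries, so that all the components can share one copy of the distance oracle of Mozes and Prigan~\cite{MoP26}.

\smallskip
Our second result is an $n^{3/2+o(1)}$-time algorithm for the convex hull (Theorem~\ref{thm:hull}).
We grow the hull one path at a time, and we look for the next path in the small regions of a separator decomposition before the large ones.
In this way, a region is only searched a number of times proportional to the size of its separator and of its boundary.
In order to search a region in time almost linear in its own size, we replace the rest of the graph with the planar emulators of Chang and Ophelders~\cite{ChO20}.

\smallskip
Finally, the Monge property is not available on minor-free graphs, but for unit lengths we can use the distance patterns of Le and Wulff-Nilsen~\cite{LeW24} instead.
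We obtain a truly subquadratic algorithm for the convex hull on these graphs (Theorem~\ref{thm:minor}).
In particular, it settles the case of the convexity test, which is not covered by~\cite{Cab25}.

\paragraph{Notations.}
The input graph $G=(V,E)$ is simple and connected, it has $n$ vertices, and $\ell(e) > 0$ is the length of the edge $e$.
Lengths are real numbers that we add, subtract, halve and compare in constant time.
The notation $\Ot(\cdot)$ hides polylogarithmic factors.
For a graph $\Gamma$, we write $|\Gamma|$ for its number of vertices and edges, and $d_\Gamma(u,v)$ for the distance between $u$ and $v$ in $\Gamma$.
The subscript is omitted for $\Gamma = G$.
The interval between $u$ and $v$ is $I(u,v) := \{ x \in V \mid d(u,x) + d(x,v) = d(u,v) \}$.
A nonempty vertex-subset $W$ is called connected if the induced subgraph $\Gamma[W]$ is.
We denote by $N(W)$ the set of vertices outside $W$ with a neighbour in $W$, and we let $N[W] := W \cup N(W)$.
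For an $s \times s$ matrix $M$, a {\em cell} is a pair $(i,j)$ with $1 \leq i,j < s$, and its {\em density} is
$$\Box M(i,j) := M(i,j) + M(i+1,j+1) - M(i,j+1) - M(i+1,j).$$

\section{Testing isometry and convexity in planar graphs}\label{sec:test}

This section answers Question~\ref{q:test}.
We first study the distances between vertices on a face (Section~\ref{sec:face}).
Then, we solve a matrix searching problem (Section~\ref{sec:matrix}), and we combine the two in Section~\ref{sec:ears}.
We rely on the following three known results.

\begin{lemma}[\cite{Kle05}]\label{lem:mssp}
Given a connected plane graph with $m$ edges, nonnegative lengths and a distinguished face, we can build in $\Oh(m\log{m})$ time a data structure that returns the distance between any vertex on this face and any other vertex in $\Oh(\log{m})$ time.
\end{lemma}

\begin{lemma}[{\cite[Theorem~1.1]{MoP26}}]\label{lem:oracle}
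Given an $n$-vertex planar graph with nonnegative lengths, we can build in $n^{1+o(1)}$ time a distance oracle that returns the exact distance between any two vertices in $\log^{2+o(1)}{n}$ time.
\end{lemma}

\begin{lemma}[\cite{DaS65}]\label{lem:ds}
If a sequence over $q$ symbols has no subsequence $x,y,x,y$ with $x \neq y$, then at most $2q-2$ of its terms differ from the next term.
\end{lemma}

\subsection{Distances along a face}\label{sec:face}

Let $t_1,\ldots,t_s$ be vertices of a connected graph $\Gamma$, with repetitions allowed.
We call this sequence {\em circular} in $\Gamma$ if, whenever $a<b<c<d$, every $t_at_c$-path and every $t_bt_d$-path of $\Gamma$ have a vertex in common.
Its {\em distance matrix} is given by $D(i,j) := d_\Gamma(t_i,t_j)$.
A circular sequence remains circular in every connected subgraph that contains it, and so do its subsequences.

\begin{lemma}\label{lem:order}
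Let $C$ and $Z$ be disjoint connected subsets of a plane graph $\Gamma$.
Let $e_1,\ldots,e_s$ be edges between $C$ and $Z$, listed in their order around the vertex obtained by contracting a spanning tree of $\Gamma[C]$.
Then their ends in $C$ form a circular sequence in $\Gamma[C]$, and their ends in $Z$ form a circular sequence in $\Gamma[Z]$.
Moreover, their ends in $C$ lie on a common face of $\Gamma[C]$.
\end{lemma}

\begin{proof}
If we also contract a spanning tree of $\Gamma[Z]$ to a vertex $z$, then the $e_i$'s become parallel edges.
Hence, they appear around $z$ in the reverse cyclic order, and the roles of $C$ and $Z$ are symmetric.
Now, contract $Z$ only.
Let $a<b<c<d$, and suppose that $\Gamma[C]$ has two disjoint paths, one between the ends of $e_a,e_c$ and one between the ends of $e_b,e_d$.
Together with these four edges they form two cycles that only meet in $z$, and that cross there.
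This is impossible in the plane.
Finally, the ends in $C$ all lie on the face of $\Gamma[C]$ that contains $Z$.
\end{proof}

The next lemma is the usual Monge property of planar distances, see {\it e.g.}~\cite{FaR06}.

\begin{lemma}\label{lem:monge}
If $D$ is the distance matrix of a circular sequence, then $\Box D(i,j) \geq 0$ for every cell with $i \neq j$.
\end{lemma}

\begin{proof}
By symmetry, let $i<j$.
If $j = i+1$, then this is the triangle inequality.
Otherwise, a shortest $t_it_j$-path and a shortest $t_{i+1}t_{j+1}$-path meet in some vertex.
By exchanging their parts after this vertex we get a $t_it_{j+1}$-walk and a $t_{i+1}t_j$-walk, of total length $D(i,j) + D(i+1,j+1)$.
\end{proof}

Most of these inequalities are equalities when the graph is small.
This reflects Klein's bound on the number of changes in a shortest-path tree whose root moves around a face~\cite{Kle05}.
We give a direct proof, which allows for ties and for repeated vertices.

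\begin{lemma}\label{lem:sparse}
Let $D$ be the distance matrix of a circular sequence $t_1,\ldots,t_s$ in a connected graph $\Gamma$ with $m$ edges and positive lengths.
There are at most $8m$ cells $(i,j)$ with $i \neq j$ and $\Box D(i,j) \neq 0$.
We can list them by reading $\Oh(s + m\log{s})$ entries of $D$.
\end{lemma}

\begin{proof}
A small enough perturbation of the lengths keeps every nonzero density nonzero.
So, for the counting, we may assume that shortest paths are unique.
For a vertex $v$, let $\varphi_v(i)$ be the first edge of the shortest path from $v$ to $t_i$, or a special symbol $\bot$ if $v = t_i$.

\begin{myclaim}
There are at most $2\deg(v)$ indices $i<s$ such that $\varphi_v(i) \neq \varphi_v(i+1)$.
\end{myclaim}
\begin{proofclaim}
Partition the shortest-path tree rooted at $v$ into $\{v\}$ and the subtrees of the children of $v$.
These $\deg(v)+1$ sets are connected and pairwise disjoint, and $\varphi_v(i)$ indicates which one contains $t_i$.
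A subsequence $x,y,x,y$ of $\varphi_v(1),\ldots,\varphi_v(s)$ would give two disjoint paths that contradict circularity.
We conclude by Lemma~\ref{lem:ds}.
\end{proofclaim}

Let $k_i$ be the number of vertices $v$ with $\varphi_v(i) \neq \varphi_v(i+1)$.
By the claim, $\sum_i k_i \leq 4m$.
Fix $i$ and let $g(v) := d_\Gamma(t_{i+1},v) - d_\Gamma(t_i,v)$, so that $\Box D(i,j) = g(t_{j+1}) - g(t_j)$.
If $t_i = t_{i+1}$, then $g$ is identically zero.
Assume $t_i \neq t_{i+1}$.
Whenever $\varphi_v(i) = \varphi_v(i+1)$, this symbol is an edge $vw$, we have $g(v) = g(w)$, and $w$ is closer to $t_i$ than $v$.
By following such edges from any vertex, we end in one of the $k_i$ vertices counted above.
Therefore, $g$ takes at most $k_i$ values.
By Lemma~\ref{lem:monge}, $j \mapsto g(t_j)$ is nondecreasing on $\{1,\ldots,i\}$ and on $\{i+1,\ldots,s\}$.
Hence, there are at most $2k_i$ indices $j \neq i$ with $\Box D(i,j) \neq 0$, which proves the bound.

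The same monotonicity holds for the original lengths.
Thus, for every $i$, we find the places where these two sequences increase by bisection.
This reads $\Oh(1)$ entries per row, plus $\Oh(\log{s})$ entries per cell found.
\end{proof}

\subsection{An intermediate problem}\label{sec:matrix}

\begin{center}
\fbox{
\begin{minipage}{.95\linewidth}
\begin{problem}[\textsc{Almost-Monge Maximum}]\ \label{prob:matrix}
\begin{description}
\item[Input:] query access to an $s \times s$ matrix $M$; a list $X$ of cells that includes every cell of negative density.
\item[Output:] the position of a maximum entry of $M$.
\end{description}
\end{problem}
\end{minipage}
}
\end{center}

We solve this problem with the implicit representation of upper envelopes of Overmars and van Leeuwen~\cite{OvL81}.
Searching in matrices with few violated Monge inequalities has also been studied by Chen~\cite{Che26}, and we claim no novelty for the next lemma.
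Its proof is included because we need a bound on the number of entries read.

\begin{lemma}\label{lem:matrix}
We can solve \textsc{Almost-Monge Maximum} by reading $\Oh((s+|X|)\log^2{s})$ entries, in $\Oh((s+|X|)\log^4{s})$ additional time.
\end{lemma}

\begin{proof}
Build a balanced binary tree over the columns, and identify each node with its interval $J$ of columns.
Let $\mu_J(i) := \max_{j \in J} M(i,j)$.
For an internal node $J$, we cut between the rows $i$ and $i+1$ whenever $X$ has a cell $(i,j)$ with $j,j+1 \in J$.
These cuts partition the rows into intervals, the {\em strips} of $J$.
Each cell of $X$ causes a cut in $\Oh(\log{s})$ nodes, so there are $\Oh(s + |X|\log{s})$ strips in total.

\begin{myclaim}
If $J'$ and $J''$ are the left and the right child of $J$, then $\mu_{J''} - \mu_{J'}$ is nondecreasing on every strip of $J$.
\end{myclaim}
\begin{proofclaim}
Let $i<i'$ be in the same strip.
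Choose $j \in J'$ with $M(i',j) = \mu_{J'}(i')$, and $j' \in J''$ with $M(i,j') = \mu_{J''}(i)$.
All the cells of $[i,i'-1] \times [j,j'-1]$ have nonnegative density.
Summing these densities gives the middle inequality in
$$\mu_{J''}(i') - \mu_{J'}(i') \ \geq\ M(i',j') - M(i',j) \ \geq\ M(i,j') - M(i,j) \ \geq\ \mu_{J''}(i) - \mu_{J'}(i),$$
and the two others follow from the choice of $j$ and $j'$.
\end{proofclaim}

For every strip of $J$, we store its first row $i$, if any, such that $\mu_{J''}(i) \geq \mu_{J'}(i)$.
Once this is done for a node and all its descendants, we can find a column attaining $\mu_J(i)$, for any given row $i$, by walking down the tree.
Indeed, at each node we locate the strip of $i$ by binary search, and the stored row tells us which child to choose.
So, we can evaluate $\mu_J(i)$ in $\Oh(\log^2{s})$ time by reading a single entry.

We process the nodes from the leaves to the root.
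By the claim, the row to be stored for a strip is found by binary search, with $\Oh(\log{s})$ evaluations in the two children.
At the end, we evaluate every row at the root.
The total number of evaluations is $\Oh((s + |X|\log{s})\log{s})$.
\end{proof}

\subsection{Finding a shortcut}\label{sec:ears}

The following lemma is the main tool for both of our planar algorithms.
Its running time only depends on the graph $R$ through the cost of a distance query.

\begin{lemma}\label{lem:main}
Let $\Gamma$ be a plane graph with positive lengths, let $R$ be a connected subgraph, and let $C$ be a connected subset disjoint from $V(R)$, with $m$ incident edges.
Let $F$ be a nonempty set of edges $e = u_ec_e$, with $u_e \in V(R)$ and $c_e \in C$.
For $e,f \in F$, define the {\em gain}
$$M(e,f) := d_R(u_e,u_f) - \big( \ell(e) + d_{\Gamma[C]}(c_e,c_f) + \ell(f) \big).$$
We can find a pair of maximum gain with $\Oh(m\log^2{m})$ distance queries in $R$, in $\Oh(m\log^4{m})$ additional time.
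\end{lemma}

\begin{proof}
Order $F = \{e_1,\ldots,e_s\}$ as in Lemma~\ref{lem:order}, with $Z = V(R)$.
This takes $\Oh(m)$ time, since only the edges incident to $C$ are involved.
The ends in $C$ are circular in $\Gamma[C]$, and the other ends are circular in $R$.
Let $A$ and $B$ be their respective distance matrices.
The ends in $C$ lie on one face of $\Gamma[C]$.
Hence, by Lemma~\ref{lem:mssp}, we can read any entry of $A$ in $\Oh(\log{m})$ time, after a preprocessing in $\Oh(m\log{m})$ time.

The terms $\ell(e)$ and $\ell(f)$ cancel in the densities, and so $\Box M = \Box B - \Box A$.
Let $X$ consist of the cells $(i,i)$ and of the cells with $\Box A(i,j) \neq 0$.
By Lemma~\ref{lem:sparse}, $|X| = \Oh(m)$ and we can list $X$ in $\Oh(m\log^2{m})$ time.
For every cell outside $X$ we have $\Box M(i,j) = \Box B(i,j) \geq 0$, by Lemma~\ref{lem:monge}.
It remains to apply Lemma~\ref{lem:matrix}.
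Reading an entry of $M$ costs one query in $R$ and one entry of $A$.
\end{proof}

Note that the gain is negative whenever $u_e = u_f$.
If $u_e \neq u_f$, then the term in parentheses is the length of a shortest path that starts with $e$, ends with $f$, and has all its inner vertices in $C$.

\begin{theorem}\label{thm:test}
If $G$ is a planar graph with positive lengths, then we can decide in $n^{1+o(1)}$ time whether a given subgraph $H$ is isometric, and whether it is convex.
\end{theorem}

\begin{proof}
We may assume that $H$ is connected, for otherwise both answers are negative.
An {\em ear} is a path of $G$ with two distinct ends in $H$, and with no edge and no inner vertex in $H$.
We use the following form of the criteria of~\cite{Cab25}.

\begin{myclaim}
$H$ is isometric if and only if every ear, with ends $u$ and $v$, has length at least $d_H(u,v)$.
It is convex if and only if this inequality is strict for every ear.
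\end{myclaim}
\begin{proofclaim}
An ear shorter than $d_H(u,v)$ contradicts isometry, and so also convexity.
If $H$ is isometric, then an ear of length $d_H(u,v)$ is a shortest path that is not in $H$.
Conversely, a shortest path of $G$ between two vertices of $H$ decomposes into edges of $H$ and ears.
Replace each ear with a shortest path of $H$ between its ends.
Under the first condition we get a walk in $H$ that is no longer.
Under the second condition this walk would be strictly shorter if there were an ear, so there is none.
\end{proofclaim}

We embed $G$ in the plane, and we build the oracle of Lemma~\ref{lem:oracle} for $H$.
Each ear with a single edge is checked with one query.
Any other ear has all its inner vertices in one component $C$ of $G - V(H)$.
For every such component, we apply Lemma~\ref{lem:main} with $R = H$ and with $F$ the set of all edges leaving $C$.
The ears through $C$ satisfy the first condition of the claim if and only if the maximum gain is at most zero.
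They satisfy the second one if and only if it is negative.
Every edge is incident to at most one component.
Therefore, in total we make $\Oh(n\log^2{n})$ queries and we spend $\Oh(n\log^4{n})$ additional time.
\end{proof}

\begin{remark}
The proof is a deterministic reduction to exact distance oracles, and the oracle is the only source of the $n^{o(1)}$ factor.
For instance, the earlier oracle of Boneh et al.~\cite{BGMPW25}, with $\Ot(n^{4/3})$ construction time and polylogarithmic query time, already gives $\Ot(n^{4/3})$ time for both tests.
\end{remark}

\section{Computing a convex hull in planar graphs}\label{sec:hull}

We now turn to Question~\ref{q:hull}.

\begin{theorem}\label{thm:hull}
If $G$ is a planar graph with positive lengths, then we can compute $\conv(S)$ for any $S \subseteq V$ in $n^{3/2+o(1)}$ time.
\end{theorem}

The proof has three parts.
In Section~\ref{sec:regions} we decompose the graph into regions.
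In Section~\ref{sec:local} we give every region a small planar substitute for the rest of the graph.
The algorithm itself is presented in Section~\ref{sec:algorithm}.

We may assume that $S \neq \emptyset$ and $n \geq 5$.
We also make $G$ maximal planar, by adding edges whose length exceeds the total length of the original ones.
The new edges are on no shortest path, so the hull is unchanged.
From now on, $G$ is $3$-connected.

\subsection{The regions}\label{sec:regions}

For a connected subset $W$, let $\beta(W) := |N(W)| + \sqrt{|W|}$.
The following is a variant of the standard recursive decomposition by separators.

\begin{lemma}\label{lem:regions}
In $\Oh(n^{3/2})$ time, we can compute a rooted tree of connected subsets, called {\em regions}, and a subset $X_W \subseteq W$ for every region $W$, such that:
\begin{enumerate}
\item[(i)] the root is $V$, and the children of $W$ are the components of $G[W \setminus X_W]$;
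\item[(ii)] $|X_W| = \Oh(\beta(W))$, and $\sum_{W'} |N(W')| = \Oh(\beta(W))$, where $W'$ ranges over the children of $W$;
\item[(iii)] $\sum_W \beta(W)^3 = \Oh(n^{3/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a region $W$, and let $a := |N(W)|$.
Let $G_W$ be the graph with vertex-set $N[W]$ and with the edges incident to $W$.
We apply the weighted planar separator theorem~\cite{LiT79} a constant number of times.
In linear time, this gives a set $X$ of $x = \Oh(\sqrt{|W|+a})$ vertices such that every component of $G_W - X$ has at most $|W|/2$ vertices in $W$, and at most $a/8$ vertices in $N(W)$.
We set $X_W := X \cap W$, and we recurse on the components $W_1,\ldots,W_q$ of $G[W \setminus X_W]$.
Let $a_i := |N(W_i)|$.

Each $W_i$ lies in one component of $G_W - X$.
A neighbour of $W_i$ is either in $X$, or it is a vertex of $N(W)$ in this same component.
Hence,
$$|W_i| \leq |W|/2 \qquad \text{and} \qquad a_i \leq a/8 + x.$$
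Furthermore, $a_i \geq 3$, because $G$ is $3$-connected and $|W_i| + 2 \leq n/2 + 2 < n$.
Contract each $W_i$ to a vertex, and consider the simple bipartite planar graph between these $q$ vertices and $X_W \cup N(W)$.
It has $\sum_i a_i \leq 2(q + a + x)$ edges, and $q \leq \frac{1}{3}\sum_i a_i$.
Thus $\sum_i a_i \leq 6(a+x)$, which proves (ii).

Next, we claim that
$$\sum_i a_i^3 \ \leq\ 6(a+x)(a/8+x)^2 \ \leq\ a^3/2 + \Oh(|W|^{3/2}).$$
The first inequality follows from the above bounds.
If $x \leq a/8$, then the middle term is at most $\frac{54}{128}a^3$.
Otherwise $a < 8x = \Oh(\sqrt{|W|+a})$, so that both $a$ and $x$ are $\Oh(\sqrt{|W|})$.
This proves the claim.
Summing it over all the regions, and using $N(V) = \emptyset$, we obtain $\sum_W |N(W)|^3 = \Oh(\sum_W |W|^{3/2})$.
The regions at depth $k$ are pairwise disjoint and have at most $n/2^k$ vertices each.
Therefore, $\sum_W |W|^{3/2} \leq \sum_{k \geq 0} n\sqrt{n/2^k} = \Oh(n^{3/2})$, which proves (iii).
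The time spent on a region is $\Oh(|W| + a) = \Oh(\beta(W)^2)$.
\end{proof}

\subsection{Replacing the outside of a region}\label{sec:local}

The next lemma is due to Chang and Ophelders~\cite{ChO20}.
We include a short proof, since our sequences may repeat vertices.

\begin{lemma}[\cite{ChO20}]\label{lem:emulator}
Given the distance matrix $D$ of a circular sequence $t_1,\ldots,t_k$, we can build in $\Oh(k^2)$ time a connected graph of size $\Oh(k^2)$ with nonnegative lengths, drawn without crossings in a disk, that has $k$ distinct vertices $p_1,\ldots,p_k$ in this order on the boundary of the disk and distance $D(i,j)$ between $p_i$ and $p_j$ for all $i,j$.
\end{lemma}

\begin{proof}
Let $t_{k+1} := t_1$.
The extended sequence is still circular: the condition for $a<b<c<k+1$ is trivial if $a=1$, and otherwise it is the condition for $1<a<b<c$.
For $1 \leq i \leq j \leq k+1$, let
$$\gamma(i,j) := \tfrac{1}{2}\big(D(1,i) + D(1,j) - D(i,j)\big).$$
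Note that $\gamma(1,j) = \gamma(i,k+1) = 0$.
For $2 \leq a \leq b \leq k$, give the pair $(a,b)$ the weight
$$\gamma(a,b) - \gamma(a-1,b) - \gamma(a,b+1) + \gamma(a-1,b+1) \ =\ \tfrac{1}{2}\Box D(a-1,b),$$
which is nonnegative by Lemma~\ref{lem:monge}.
By telescoping, the set $Q(i,j) := \{ (a,b) \mid 2 \leq a \leq i,\ j \leq b \leq k \}$ has total weight $\gamma(i,j)$.

Take the half-grid with vertices $(i,j)$, $1 \leq i \leq j \leq k$, and let $p_i := (i,i)$.
An edge between two neighbours $y,y'$ of the grid gets length $|\gamma(y) - \gamma(y')|$.
Since one of $Q(y),Q(y')$ contains the other, this is the weight of their symmetric difference.
Now let $i \leq j$, and note that $Q(i,i) \cap Q(j,j) = Q(i,j)$.
Every $p_ip_j$-path has length at least the weight of the symmetric difference of $Q(i,i)$ and $Q(j,j)$, that is,
$$\gamma(i,i) + \gamma(j,j) - 2\gamma(i,j) = D(i,j).$$
The path that goes straight from $(i,i)$ to $(i,j)$, and then straight to $(j,j)$, has exactly this length.
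\end{proof}

A {\em local graph} for a region $W$ is a connected planar graph $\Gamma$ with positive lengths such that:
\begin{itemize}
\item $\Gamma$ contains $N[W]$, and the edges incident to $W$ are the same, with the same lengths, in $\Gamma$ and in $G$;
\item $d_{\Gamma - W}(u,v) = d_{G-W}(u,v)$ for all $u,v \in N(W)$, where both sides may be infinite.
\end{itemize}
In either graph, a path between two vertices of $N[W]$ decomposes into edges incident to $W$, and subpaths that avoid $W$ and have both ends in $N(W)$.
Consequently,
\begin{equation}\label{eq:local}
d_{\Gamma - Y}(u,v) = d_{G-Y}(u,v) \qquad \text{for all } Y \subseteq W \text{ and all } u,v \in N[W] \setminus Y.
\end{equation}

\begin{lemma}\label{lem:local}
In total time $\Oh(n^{3/2}\log{n})$, we can compute for every region $W$ a local graph $\Gamma_W$ of size $\Oh(\beta(W)^2)$.
\end{lemma}

\begin{proof}
We proceed from the root, with $\Gamma_V := G$.
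Let $W'$ be a child of $W$, and let $\Gamma := \Gamma_W$ be embedded in the plane.
By~\eqref{eq:local} applied to $Y = W'$, the graph $\Gamma$ is a local graph for $W'$.
We only need to reduce its size.

Let $Z$ be a component of $\Gamma - W'$.
List the edges between $W'$ and $Z$ as in Lemma~\ref{lem:order}, and split this list into maximal runs of consecutive edges with the same end in $Z$.
Let $t_1,\ldots,t_k$ be the ends in $Z$ of the successive runs.
This sequence is circular in $\Gamma[Z]$.
It has no subsequence $u,v,u,v$ with $u \neq v$, because the one-vertex paths at $u$ and at $v$ are disjoint.
By Lemma~\ref{lem:ds}, $k \leq 2|N(W') \cap Z|$.
We compute its distance matrix with $k$ executions of Dijkstra's algorithm, and we apply Lemma~\ref{lem:emulator}.

Now, contract every component $Z$ to a single vertex, and delete the loops.
The runs are consecutive around this vertex.
So, we can replace the vertex with a small disk containing the graph of Lemma~\ref{lem:emulator}, and attach the edges of the $i^{\text{th}}$ run to $p_i$, without creating any crossing.
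Then, we contract the edges of length zero, we delete the loops, and we keep one shortest edge among parallel ones.
The vertices $p_i$ and $p_j$ of a disk are merged if and only if $t_i = t_j$, and we identify the resulting vertex with $t_i$.
This is a local graph for $W'$, of size $\Oh(|W'| + |N(W')|^2)$.

The construction takes $\Oh(|N(W')| \cdot |\Gamma_W| \log{n})$ time.
By Lemma~\ref{lem:regions}(ii), this sums to $\Oh(\beta(W)^3\log{n})$ over the children of $W$.
We conclude by Lemma~\ref{lem:regions}(iii).
\end{proof}

\subsection{The algorithm}\label{sec:algorithm}

We maintain a {\em connected} vertex-subset $H$ with $S \subseteq H \subseteq \conv(S)$.
Initially, $H$ is the union of shortest paths from one vertex of $S$ to all the others, taken in a single shortest-path tree.
A {\em chord} is a shortest path of $G$ that has both ends in $H$, at least one inner vertex, and no inner vertex in $H$.
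Adding the vertices of a chord to $H$ preserves our invariant.
If there is no chord, then $H$ is convex, and so $H = \conv(S)$.

We call a region $W$ {\em quiet} if no chord has all its inner vertices in $W$.
This property only depends on $H \cap N[W]$.
In what follows, we assume that the oracle of Lemma~\ref{lem:oracle} has been built for $G$.

\begin{lemma}\label{lem:search}
For any region $W$, in $\beta(W)^2 n^{o(1)}$ time, we can either certify that $W$ is quiet, or find vertices $u,v \in H$ and $c \in W \setminus H$ such that $c \in I(u,v)$.
\end{lemma}

\begin{proof}
Let $Y := W \setminus H$ and $U := H \cap N[W]$.
If $U$ is empty, then $W$ is quiet.
Otherwise, as $H$ is connected and avoids $Y$, the vertices of $U$ are at finite distance from each other in $G - Y$.
By~\eqref{eq:local}, they lie in one component $R$ of $\Gamma_W - Y$, and $d_R$ coincides with $d_{G-Y}$ on $U$.
We build the oracle of Lemma~\ref{lem:oracle} for $R$.
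For every component $C$ of $G[Y]$ with a neighbour in $U$, we apply Lemma~\ref{lem:main} in $\Gamma_W$, with $F$ the set of edges between $C$ and $U$.
Altogether, this takes $|\Gamma_W| \cdot n^{o(1)}$ time.

Suppose that a chord, with ends $u$ and $v$, has all its inner vertices in $W$.
These vertices lie in one component $C$, and the chord has length $d(u,v) \leq d_{G-Y}(u,v) = d_R(u,v)$.
So, its first and last edges form a pair of nonnegative gain.
Therefore, if all the gains are negative, then $W$ is quiet.

Otherwise, we get distinct $u,v \in U$ for which some $uv$-path through $Y$ has length at most $d_{G-Y}(u,v)$.
Either this path is a shortest path of $G$, or $d(u,v) < d_{G-Y}(u,v)$.
In both cases, $I(u,v)$ meets $Y$.
We find a vertex $c \in I(u,v) \cap Y$ with $\Oh(|W|)$ queries to the oracle for $G$.
\end{proof}

In the second case of Lemma~\ref{lem:search}, we can trace a chord with inner vertex $c$, as follows.
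Starting from $c$, and as long as the current vertex $x$ is not in $H$, we move to a neighbour $y$ such that $\ell(xy) + d(y,u) = d(x,u)$.
We do the same from $c$ towards $v$.
Since $c \in I(u,v)$, the two walks together form a subpath of a shortest $uv$-path, and so a chord.
This takes $\Oh(\deg(x))$ oracle queries for each inner vertex $x$.
Note that the chord may leave $W$.

\smallskip
Every region is either marked or unmarked, and initially all are unmarked.
As long as the root is unmarked, we pick an unmarked region $W$ of maximum depth and we {\em search} it, {\it i.e.}, we apply Lemma~\ref{lem:search} to it.
\begin{itemize}
\item If $W$ is certified to be quiet, then we mark it.
\item Otherwise, we trace a chord with an inner vertex in $W$, and we add its inner vertices to $H$. We unmark every region $W'$ such that $N(W')$ contains one of these new vertices.
\end{itemize}
When the root is marked, we output $H$.

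\subsubsection*{Proof of Theorem~\ref{thm:hull}}

\begin{myclaim}\label{claim:quiet}
At any time, every marked region is quiet.
\end{myclaim}
\begin{proofclaim}
A region is quiet when it gets marked.
Let $W$ be a marked quiet region, and suppose that it stays marked when a chord is added.
The inner vertices of this chord form a connected set that avoids $N(W)$.
So, this set is either contained in $W$ or disjoint from $N[W]$.
The former is impossible, as $W$ is quiet.
Hence, $H \cap N[W]$ does not change, and $W$ stays quiet.
\end{proofclaim}

In particular, when the root $V$ is marked there is no chord left, and the output is $\conv(S)$.

\begin{myclaim}\label{claim:count}
Every region $W$ is searched at most $|X_W| + 2|N(W)| + 1$ times.
\end{myclaim}
\begin{proofclaim}
Each time $W$ loses its mark, a vertex of $N(W)$ enters $H$.
So, at most $|N(W)|+1$ searches end with the marking of $W$.
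Consider any other search of $W$, and let $K$ be the set of inner vertices of the chord that it adds.
This set is connected and it meets $W$.
If it avoided $X_W \cup N(W)$, then it would be contained in a child of $W$.
However, by the choice of $W$ all its children are marked, and so they are quiet by Claim~\ref{claim:quiet}.
Therefore, the search adds to $H$ a new vertex of $X_W \cup N(W)$.
This happens at most $|X_W| + |N(W)|$ times.
\end{proofclaim}

By Claim~\ref{claim:count} and Lemma~\ref{lem:regions}(ii), a region $W$ is searched $\Oh(\beta(W))$ times.
By Lemma~\ref{lem:search} and Lemma~\ref{lem:regions}(iii), all the searches take total time
$$\sum_W \beta(W)^3 \cdot n^{o(1)} = n^{3/2+o(1)}.$$
A vertex is an inner vertex of at most one added chord, so tracing the chords takes $\Oh(n)$ oracle queries in total.
For the marks, we keep the unmarked regions in a priority queue, and every vertex stores the list of the regions $W$ whose set $N(W)$ contains it.
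These lists have total size $\Oh(n^{3/2})$, and each is scanned at most once.
Together with Lemmas~\ref{lem:oracle},~\ref{lem:regions} and~\ref{lem:local} for the preprocessing, this proves the theorem. \qed

\section{Convex hulls in minor-free graphs}\label{sec:minor}

In this last section, $h \geq 3$ is fixed, and $G$ is $K_h$-minor-free with unit lengths.
In particular, it has $\Oh(n)$ edges.
A {\em cluster} is a connected subset $R$, and its boundary $\partial R$ is the set of vertices of $R$ with a neighbour outside $R$.
Given a fixed $b_0 \in \partial R$, the {\em pattern} of a vertex $u \in V$ is the vector $p_R(u) := (d(u,b) - d(u,b_0))_{b \in \partial R}$.
We use the two following results, as they are stated in~\cite{LeW24}.

\begin{lemma}[\cite{Wul11}]\label{lem:division}
For any fixed $\varepsilon > 0$, and any $r \leq n$ that is at least a large enough constant times $\log{n}$, we can cover $V$ in $\Oh(n^{1+\varepsilon}\sqrt{r})$ time with $\Ot(n/\sqrt{r})$ clusters such that $|R| \leq r$ and $|\partial R| = \Ot(\sqrt{r})$ for every cluster $R$, and $\sum_R |\partial R| = \Ot(n/\sqrt{r})$.
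\end{lemma}

\begin{lemma}[\cite{LeW24}]\label{lem:patterns}
For any cluster $R$, the number of distinct patterns $p_R(u)$, $u \in V$, is $\Oh((|\partial R| \cdot |R|)^{h-1})$.
\end{lemma}

\begin{theorem}\label{thm:minor}
If $G$ is an unweighted $K_h$-minor-free graph, then we can compute $\conv(S)$ for any $S \subseteq V$, and decide whether a given subgraph is convex, in $\Ot(n^{2-1/(3h-1)})$ time.
\end{theorem}

\begin{proof}
For unit lengths, a subgraph is convex if and only if it is induced and its vertex-set equals its hull.
So, we only consider the computation of the hull.

Apply Lemma~\ref{lem:division} with $r := n^{2/(3h-1)}$.
A {\em boundary vertex} is a vertex of some $\partial R$.
To every vertex $v$ we assign one cluster $R(v)$ that contains it.
We run a BFS from every boundary vertex, and we group the vertices by their patterns for every cluster.
This takes $\Ot(n^2/\sqrt{r})$ time.
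For $x,y \in R$, the distance $d(x,y)$ is the minimum of $d_{G[R]}(x,y)$ and of the values $d(x,b) + d(b,y)$, $b \in \partial R$.
So, we get all the distances inside the clusters in $\Ot(nr^{3/2})$ time.

For a pattern $p$ of $R$ and a vertex $v \in R$, let $J_R(p,v)$ be the set of the vertices $b \in \partial R$ that minimize $p(b) + d(b,v)$.
If $u \notin R$, then every $uv$-path meets $\partial R$, and therefore
$$I(u,v) \cap \partial R = J_R(p_R(u),v).$$

We start with $H := S$, and we process the vertices of $H$ one at a time, until all are processed.
For every cluster $R$ and every pattern $p$ of $R$, we maintain the union $J_R(p)$ of the sets $J_R(p,v)$ over the processed vertices $v$ with $R(v) = R$.
In order to process a vertex $u$, we add the following sets to $H$:
\begin{enumerate}
\item $I(u,v)$, for every processed $v$ such that $u$ or $v$ is a boundary vertex;
\item $I(u,v) \cap R(v)$, for every processed $v$ such that $u \in R(v)$;
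\item $J_R(p_R(u))$, for every cluster $R$ that does not contain $u$.
\end{enumerate}
Then, we declare $u$ to be processed, and we update the sets $J_{R(u)}(p)$ for all the patterns $p$ of $R(u)$.
Each rule only adds vertices from intervals between vertices of $H$.
Thus, $H \subseteq \conv(S)$ at any time.

\begin{myclaim}
At the end, $H$ is convex.
\end{myclaim}
\begin{proofclaim}
Otherwise, there is a chord, as defined in Section~\ref{sec:algorithm}.
Let $u$ and $v$ be its ends, where $v$ was processed before $u$, and let $R := R(v)$.
By Rule~1, neither end is a boundary vertex.
So, the neighbour of $v$ on the chord belongs to $R$.
It is not in $H$, and therefore $u \notin R$ by Rule~2.
Then, the chord contains a vertex $b \in \partial R$, which must be an inner vertex.
However, $b \in J_R(p_R(u),v)$, and so $b$ was added by Rule~3, a contradiction.
\end{proofclaim}

It remains to bound the running time.
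For Rule~1, we add $I(b,v)$, where $b$ is a boundary vertex, by a search from $v$ along the edges that decrease the distance to $b$.
This search skips the vertices already reached by an earlier search for the same $b$.
Hence, Rule~1 costs $\Oh(n)$ per boundary vertex.
Rule~2 concerns at most $nr$ pairs $(u,v)$, and it costs $\Oh(r)$ for each.
Rule~3 costs $\Ot(n/\sqrt{r})$ per processed vertex.
Finally, by Lemma~\ref{lem:patterns} a cluster has $\Ot(r^{3(h-1)/2})$ patterns, so the updates cost $\Ot(r^{(3h-2)/2})$ per processed vertex.
The total time is $\Ot(n^2/\sqrt{r} + nr^{(3h-2)/2}) = \Ot(n^{2-1/(3h-1)})$.
\end{proof}

We do not know whether the exponent $3/2$ of Theorem~\ref{thm:hull} can be lowered.
By Theorem~\ref{thm:test}, a convex hull in a planar graph can at least be {\em verified} in almost linear time, if every vertex outside $S$ comes with two earlier vertices whose interval contains it.
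Whether Theorem~\ref{thm:minor} extends to arbitrary positive lengths also remains open.

\end{document}
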